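# Black holes with a resolved global monopole core in a self-interacting Kalb-Ramond field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static black holes of Ricci-coupled Kalb-Ramond (KR) gravity that carry a global monopole. Earlier solutions freeze both the monopole profile and the norm of the KR field. We show that no solution of the full field equations has a frozen norm, and we construct solutions in which both fields are dynamical. For a negative Lorentz-violating parameter $\ell$, black holes exist for every entropy and every monopole charge with $8\pi G\eta^2<1$, and this range of charges is sharp. The same holds for $0<\ell<1$ under an explicit condition on the potential. The solutions minimize the mass at fixed entropy, have no growing radial mode, and are unique when the horizon is large. We derive their far field, prove two-sided bounds on the Hawking temperature, and show that the specific heat is negative. For $\ell=8\pi G\eta^2$ the family contains asymptotically flat black holes of negative mass. At leading order, solar system tests constrain only $8\pi G\eta^2-\ell$.

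## I. Introduction

Local Lorentz invariance is among the best tested principles of physics, but string theory suggests that it may be broken spontaneously [1]. In gravity this happens when a tensor field acquires a vacuum expectation value (VEV). For a vector this gives the bumblebee models, whose Schwarzschild-like solution was found by Casana et al. [2].

The antisymmetric KR field offers a second realization [3]. Yang et al. [4] obtained its static black hole for a coupling to the Ricci tensor. Yu et al. [5] later checked the equation of motion of the two-form and computed the Noether mass and the Wald entropy.

Global monopoles arise when a global $\mathrm O(3)$ symmetry breaks to $\mathrm U(1)$. In general relativity (GR) they produce a solid angle deficit [6] and have a negative core mass [7]. Black holes inside a monopole core have been constructed numerically [8–10], and the numerical work indicates that they can have negative mass [9] and are radially stable [10].

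Fathi and Övgün [11] combined the KR field with a global monopole. They set the monopole profile $f$ equal to one, placed the KR field at the minimum of its potential, and proposed a lapse function with terms growing like $r$ and $r^2$. Under the same two assumptions, Belchior, Maluf, Petrov and Porfírio [12] found

$$A(r)=\frac{1-\eta^2}{1-\ell}-\frac{2M}{r}.\tag{1}$$

The second result is the consistent one. For $g_{tt}g_{rr}=-1$, the $tt$ equation of Ref. [11] reads $(r^2A')'=0$, which excludes the growing terms. However, Eq. (1) is itself an approximation valid outside the core, because $f=1$ does not solve the monopole equation.

Here we drop both assumptions and prove that the complete system has black hole solutions. We know of no earlier solution of this system, analytic or numerical. Three of our tools have precedents: the change of variables is analogous to the Einstein frame used for the Ricci-scalar coupling [13], the mass functional is of the type used in Ref. [14], and the monotone quantity is related to that of Sudarsky's no-hair proof [15].

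In Sect. II we reduce the field equations and establish existence, the far field and uniqueness for large horizons. Sect. III treats thermodynamics and radial stability, Sect. IV treats the solar system, and Sect. V concludes. We set $8\pi G=c=\hbar=1$ and use the signature $(-,+,+,+)$. The letters $c$ and $C$ denote positive constants that may change from line to line.

## II. Neutral black holes in KR theory with a dynamical global monopole

### A. Field equations

The action is

$$\mathcal S=\frac12\int d^4x\sqrt{-g}\Big[R-\tfrac16H^2-V(X)+\xi_2B^{\kappa\mu}B^\nu{}_\mu R_{\kappa\nu}-\partial_\mu\varphi^i\partial^\mu\varphi^i-\tfrac\lambda2(\varphi^i\varphi^i-\eta^2)^2\Big],\tag{2}$$

where $H=dB$, $X=B^{\mu\nu}B_{\mu\nu}+b^2$, $V=\alpha X^2/2$ and $\alpha,\lambda>0$. As in the field equations of Refs. [11,12], there is no $B^2R$ coupling. We put $\ell=\xi_2b^2/2$ and assume $\ell<1$, $\ell\neq0$.

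The general $\mathrm O(3)$-invariant configuration, with reflections included, is

$$ds^2=h_{AB}dx^Adx^B+r^2d\Omega^2,\qquad B=E\,\epsilon_h,\qquad\varphi^i=\eta f\,n^i .$$

Here $\epsilon_h$ is the area form of the two-metric $h$, $n^i$ is the unit radial vector, and $r,E,f$ depend on $x^A$. Since the group is compact, critical points of the reduced action solve all the equations of (2) [16].

For this configuration $H=0$, $X=b^2-2E^2$ and $B^{\kappa\mu}B^\nu{}_\mu=-E^2h^{\kappa\nu}$. The curvature terms are

$$h^{AB}R_{AB}=R_h-\frac{2\Box r}{r},\qquad R=R_h+\frac{2-4r\Box r-2(\nabla r)^2}{r^2}.$$

Define

$$\psi=e^s=1-\xi_2E^2,\qquad\rho=\sqrt\psi\,r .$$

This change of variables is invertible where $E\ne0$ and $\psi>0$. Up to a divergence,

$$\begin{aligned}r^2\big(R-\xi_2E^2h^{AB}R_{AB}\big)&\simeq\psi r^2R_h+2+2\psi(\nabla r)^2+2r\nabla\psi\cdot\nabla r\\&=\rho^2R_h+2+2(\nabla\rho)^2-\tfrac12\rho^2(\nabla s)^2 .\end{aligned}$$

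With $\Phi=(f,s)$, the action becomes

$$\mathcal S=2\pi\int d^2x\sqrt{-h}\,\big[\rho^2R_h+2(\nabla\rho)^2+2-\rho^2\mathcal G(\nabla\Phi,\nabla\Phi)-2P\big],\tag{3}$$

where

$$\mathcal G=\frac{\eta^2df^2}{\psi}+\frac{ds^2}{2},\qquad P=\eta^2f^2+\frac{\rho^2U}{2},\qquad U=\frac{\beta(\psi-\psi_0)^2+W}{\psi},$$

$$W=\frac{\lambda\eta^4}{2}(1-f^2)^2,\qquad\psi_0=e^{s_0}=1-\ell,\qquad\beta=\frac{2\alpha}{\xi_2^2}=\frac{\alpha b^4}{2\ell^2}.$$

The norm of the KR field therefore acts as a scalar with positive kinetic energy, although $H$ vanishes. Note that $X=2(\psi-\psi_0)/\xi_2$.

For static fields we write the line element as

$$-\sigma^2\frac u\rho\,dt^2+\frac\rho u\,d\rho^2+\frac{\rho^2}{\psi}\,d\Omega^2,$$

and set $K=\mathcal G(\Phi',\Phi')$ and $J=\rho uK/2$, where primes denote $d/d\rho$. The Lagrangian is proportional to $\sigma(1-u'-P-J)$, and its equations are

$$\sigma'=\tfrac12\rho K\sigma,\qquad u'=1-P-J,\tag{4}$$

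$$\Big(\frac{\sigma\rho uf'}{\psi}\Big)'=\sigma f\Big[2-\frac{\lambda\eta^2\rho^2}{\psi}(1-f^2)\Big],\tag{5}$$

$$(\sigma\rho us')'=\frac{\sigma\rho^2}{\psi}\Big[\beta(\psi^2-\psi_0^2)-W-\frac{\eta^2uf'^2}{\rho}\Big].\tag{6}$$

The off-diagonal equation is trivial. The equation obtained by varying $\rho$ in (3) follows from the others by diffeomorphism invariance, since $d\rho\neq0$.

These equations have two immediate consequences.

First, the KR field cannot stay at its VEV. If $X=0$ on an interval with $u>0$ and $\eta>0$, then (6) forces $f^2=1$ there, which contradicts (5).

Second, in an end where $f^2\to1$, the inequality $u'\le1-\eta^2f^2$ gives $\limsup u/\rho\le1-\eta^2$. A conical end, meaning that $u/\rho$ has a positive limit, therefore requires $\eta<1$. From now on,

$$k=1-\eta^2>0 .$$

### B. The mass functional and the main result

Let $\mathcal C_a$ be the set of $\Phi\in H^1_{\rm loc}([a,\infty))$ with $\int_a^\infty\rho^2(K+U)\,d\rho<\infty$. Since $U\ge\beta\psi_0(s-s_0)^2$, such fields satisfy $s\to s_0$ and $f^2\to1$, and $P-\eta^2$ is integrable.

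We have $\eta^2(1-f^2)\le C\sqrt U$ for all field values. For $\psi\le2\psi_0$ this follows from the term $W/\psi$, and for $\psi>2\psi_0$ from $U\ge\beta\psi_0/2$. Hence

$$P-\eta^2\ge\tfrac14\rho^2U-C\rho^{-2}.\tag{7}$$

Given $\Phi\in\mathcal C_a$ and $\varepsilon\geq0$, solve (4) with $\sigma(\infty)=1$ and $u(a)=\varepsilon$. Then

$$\sigma u=\varepsilon\sigma(a)+\int_a^\rho\sigma(1-P),$$

so $u/\rho\to k$ and $J$ is integrable. Define

$$\begin{aligned}F_\varepsilon[\Phi]=\lim_{\rho\to\infty}(k\rho-u)&=ka-\varepsilon+\int_a^\infty(P-\eta^2+J)\\&=ka-\varepsilon\sigma(a)+\int_a^\infty\big[k(1-\sigma)+\sigma(P-\eta^2)\big].\end{aligned}\tag{8}$$

The mass parameter of a configuration with a horizon at $\rho=a$ is $m=F_0/2$. Varying (4) along $\Phi+\tau\zeta$ gives

$$\sigma\,\delta u=-\int_a^\rho\sigma\big(\delta P+\tfrac12\rho u\,\delta K\big),\qquad\delta F_\varepsilon=\int_a^\infty\sigma\big(\delta P+\tfrac12\rho u\,\delta K\big),\tag{9}$$

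$$\delta^2F_\varepsilon=\int_a^\infty\sigma\big(\delta^2P+\tfrac12\rho u\,\delta^2K+\rho\,\delta u\,\delta K\big).\tag{10}$$

The Euler–Lagrange equations of $F_\varepsilon$ are thus (5) and (6).

We call a *black hole* a smooth solution of (4)–(6) on $[a,\infty)$ with $\Phi\in\mathcal C_a$, $\sigma(\infty)=1$, $u(a)=0$, $u'(a)>0$, and $u>0$ for $\rho>a$. It describes a real, nowhere vanishing KR field when $E^2=(1-\psi)/\xi_2>0$.

**Theorem 1.** *Let $0<\eta<1$ and $a>0$. If $\ell>0$, assume at least one of*

$$(1-\ell)^2+\frac{\lambda\eta^4\ell^2}{\alpha b^4}\le\Big(1-\frac{\eta^2}2\Big)^2,\tag{11a}$$

$$\alpha b^4(1-\ell)\ge\ell\Big(\lambda\eta^4+\frac{2\eta^2}{a^2}\Big).\tag{11b}$$

*Then there is a black hole with horizon $\rho=a$ that minimizes $F_0$ on $\mathcal C_a$. It solves all the field equations of (2), and $0<f<1$, $E^2>0$ and $X\ne0$ everywhere on $[a,\infty)$. If $a$ exceeds a threshold depending only on the couplings, it is the only black hole with this horizon, up to the signs of $B$ and $\varphi^i$.*

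Nothing is assumed for $\ell<0$. Condition (11a) does not involve $a$. Condition (11b) holds for all sufficiently small $\ell>0$ when $\alpha,b,\lambda,\eta$ and $a$ are fixed.

The proof relies on the following estimates.

**Lemma 2.** *Consider a smooth solution of (4)–(6) with $\Phi\in\mathcal C_a$, $\sigma(\infty)=1$, $J(a)=0$, and $u>0$ for $\rho>a$. Put $w=\sigma(1+J-P)$. Then*

$$w'=-\sigma\Big(\rho U+\frac J\rho\Big),\qquad(\sigma^2u)'=\sigma w,\qquad(\sigma u-\rho w)'=\sigma\rho^2U,\tag{12}$$

*and*

$$k\le w\le1,\qquad k\le\sigma\le1,\qquad u\ge k^2(\rho-a),\qquad J\le P-P(a).\tag{13}$$

*Proof.* Contracting the scalar equations with $\Phi'$ gives $(\sigma^2\rho uJ)'=\sigma^2\rho u(P'-\rho U)$. Inserting $\sigma'/\sigma=J/u$ and $u'=1-P-J$ yields the first identity. The other two follow from it and (4).

The function $w/\sigma-k=J-(P-\eta^2)$ is integrable and $w$ is nonincreasing, so $w$ decreases to $k$. Therefore

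$$k\le w\le w(a)=\sigma(a)\big(1-P(a)\big)\le\sigma(a)\le\sigma\le1 .$$

The second identity now gives the bound on $u$. Finally, $w/\sigma$ is nonincreasing, which is the bound on $J$. ∎

The lemma also clarifies the status of Eq. (1). If $f\equiv1$ is imposed as a constraint and (5) is discarded, then $P\ge\eta^2$ gives $w(a)\le k$, and hence $U\equiv0$. Thus (1) is the only black hole of the constrained model, even when the KR norm is free. For $\eta=0$, the same argument singles out the solution of Ref. [4].

### C. Existence

The functional $F_0$ is hard to minimize directly, because $u$ vanishes at the horizon and $1-P$ has no definite sign. We first minimize $F_\varepsilon$ for $0<\varepsilon\le1$.

*Step 1: we may assume $u\ge\varepsilon$, $0\le f\le1$ and $s\ge s_0$.* Since $u\to\infty$, there is a largest $\rho_1$ with $u(\rho_1)=\varepsilon$. We must have $P(\rho_1)\le1$, since otherwise $u$ would decrease just after $\rho_1$.

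Replace $\Phi$ on $[a,\rho_1]$ by the constant $\Phi(\rho_1)$. At fixed field values $P$ is nondecreasing in $\rho$, so the new function $\tilde u$ satisfies $\tilde u'\ge0$ and $\tilde u\ge\varepsilon$ on this interval. Beyond $\rho_1$, the difference $\tilde u-u$ obeys a homogeneous linear equation and stays nonnegative. Hence $F_\varepsilon$ does not increase.

Next replace $f$ by $\min(|f|,1)$ and $s$ by $\max(s,s_0)$. Neither $P$ nor $K$ increases. Because $u>0$, the new function satisfies $(\tilde u-u)'\ge-\frac12\rho\tilde K(\tilde u-u)$, so again $\tilde u\ge u$.

*Step 2: $F_\varepsilon$ has a minimizer.* The constant configuration $(1,s_0)$ gives $\inf F_\varepsilon\le ka-\varepsilon$. Take a minimizing sequence $\Phi_n$ as in Step 1. By (7) and (8),

$$\int_a^\infty(\rho^2U_n+J_n)\le C,\qquad k\rho-u_n\le C,\tag{14}$$

with $C$ independent of $\varepsilon$. Thus $u_n\ge\max(\varepsilon,k\rho-C)\ge c_\varepsilon\rho$, and $\int\rho^2K_n$ is bounded. A subsequence converges locally uniformly, and weakly in $H^1_{\rm loc}$, to some $\Phi\in\mathcal C_a$.

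By Helly's theorem we may also assume $\sigma_n\to\bar\sigma>0$ pointwise. The integral $\int\rho K$ is weakly lower semicontinuous on every interval. Hence $\theta=\sigma/\bar\sigma$, with $\sigma$ computed from $\Phi$, is nonincreasing and at least one. Moreover,

$$v(\rho):=\varepsilon\bar\sigma(a)+\int_a^\rho\bar\sigma(1-P)=\lim_n\sigma_nu_n\ge0 .$$

Let $\bar F$ be the last expression in (8), with $\bar\sigma$ in place of $\sigma$. By (7) and Fatou's lemma, $\bar F\le\inf F_\varepsilon$. An integration by parts gives

$$\begin{aligned}\bar F-F_\varepsilon[\Phi]&=(\theta(a)-1)v(a)+\int_a^\infty(\theta-1)v'\,d\rho\\&=\lim_{L\to\infty}\Big[(\theta(L)-1)v(L)-\int_a^Lv\,d\theta\Big]\ge0 .\end{aligned}$$

So $\Phi$ is a minimizer. After one more application of Step 1, it has $u\ge\varepsilon$. It is then a smooth solution of (4)–(6), with the natural boundary condition $\Phi'(a)=0$. We denote it by $\Phi_\varepsilon$. Lemma 2 applies to it.

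*Step 3: a uniform bound on $\psi$.* We use the following maximum principle. Suppose that $(py')'=g$ with $g$ continuous, $p>0$ for $\rho>a$, and $py'=0$ at $a$. Then $g\le0$ at any maximum of $y$ on $[a,\infty)$, since otherwise $y$ would increase to the right of that point. Likewise $g\ge0$ at any minimum.

Put $\Theta=\psi+\eta^2f^2/2$. Equations (5) and (6) combine so that the gradient terms cancel:

$$\Big(\frac{\sigma\rho u\,\Theta'}{\psi}\Big)'=2\sigma\eta^2f^2+\frac{\sigma\rho^2}{\psi}\Big[\beta(\psi^2-\psi_0^2)-\frac{\lambda\eta^4}2(1-f^4)\Big].$$

Either $\sup\Theta$ equals the limit $\psi_0+\eta^2/2$, or it is attained at a point where $\beta(\psi^2-\psi_0^2)\le\lambda\eta^4/2$. In both cases

$$\psi_0\le\psi\le\Theta\le\psi_*:=\sqrt{\psi_0^2+\frac{\lambda\eta^4}{2\beta}}+\frac{\eta^2}2 .\tag{15}$$

*Step 4: the limit $\varepsilon\to0$.* Integrating (5) from $a$ gives $|uf_\varepsilon'|\le C(\rho-a)$ on each bounded interval. By (13), $f_\varepsilon'$ is bounded there, uniformly in $\varepsilon$. Since $u\le\varepsilon+\rho-a$, the same argument applied to (6) bounds $s_\varepsilon'$.

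A subsequence therefore converges to some $\Phi$, locally uniformly on $[a,\infty)$ and in $C^1_{\rm loc}(a,\infty)$. These bounds, together with (13) and (14), give $\int\rho^2(K_\varepsilon+U_\varepsilon)\le C$. Hence $\Phi\in\mathcal C_a$, the tails satisfy $\int_\rho^\infty xK_\varepsilon\,dx\le C/\rho$, and $\sigma_\varepsilon\to\sigma$ uniformly.

For every $\tilde\Phi\in\mathcal C_a$, Fatou's lemma gives

$$F_0[\Phi]\le\liminf F_\varepsilon[\Phi_\varepsilon]\le\liminf F_\varepsilon[\tilde\Phi]=F_0[\tilde\Phi].$$

So $\Phi$ minimizes $F_0$. It satisfies (15), the integrated forms of (4)–(6), and $u(a)=0$.

For smoothness at the horizon, note that $\sigma u/(\rho-a)$ is the average of $\sigma(1-P)$ over $[a,\rho]$, and that it is at least $k^3$. By (5) and (6), $f'$ and $s'$ are quotients of such averages, multiplied by smooth functions of $\rho$ and the fields. Averaging over $[a,\rho]$ preserves $C^j([a,\infty))$, so induction gives smoothness up to $\rho=a$. Also $u'(a)>0$. Thus $\Phi$ is a black hole.

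*Step 5: strict inequalities and reality of $B$.* An interior zero of $f\ge0$ is a double zero of a solution of the linear equation (5), so it forces $f\equiv0$. A zero at $a$ does the same, because the integrated equation gives $|f'|\le C\max_{[a,\rho]}|f|$. Hence $f>0$.

The maximum principle excludes $f=1$, where the right side of (5) is positive. It then excludes $s=s_0$, where the right side of (6) is negative. Thus $0<f<1$ and $\psi>\psi_0$, so $X\neq0$.

If $\ell<0$, then $\xi_2<0$ and $\psi>\psi_0>1$, so $E^2>0$.

If $\ell>0$, we need $\psi<1$. Condition (11a) says that $\psi_*\le1$, which suffices because $\psi<\Theta$. For (11b), consider a maximum of $\psi$. The maximum principle and $J<P$ give

$$\beta(\psi^2-\psi_0^2)\le W+\frac{2\psi J}{\rho^2}<2W+\beta(\psi-\psi_0)^2+\frac{2\eta^2\psi}{a^2}.$$

Hence $2\beta\psi_0(\psi-\psi_0)<\lambda\eta^4+2\eta^2\psi/a^2$. If $\psi\ge1$, division by $\psi$ gives $2\beta\psi_0\ell<\lambda\eta^4+2\eta^2/a^2$, which contradicts (11b). This proves the existence part of Theorem 1.

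### D. Uniqueness for large horizons

Consider any black hole with $a\geq1$. In this subsection, constants depend only on the couplings.

By (13), $P(a)\le\eta^2$. Hence, at the horizon,

$$\tfrac12a^2U\le\eta^2(1-f^2)\le C\sqrt U,$$

which gives $\eta^2-P(a)\le C/a^2$. Since $k\le w(a)=\sigma(a)(1-P(a))$, it follows that

$$w(a)\le k+\frac C{a^2},\qquad\int_a^\infty\rho K=-2\ln\sigma(a)\le\frac C{a^2}.\tag{16}$$

The first identity in (12) gives $\rho(w-k)\le\int_\rho^\infty(x^2U+J)\,dx\to0$. Integrating the third identity therefore yields

$$2m=a\,w(a)-\int_a^\infty\sigma\rho^2U .\tag{17}$$

Thus $2m\le ka+C/a$, and (7) and (8) give $\int(\rho^2U+J)\le C/a$. We also get $\int\rho^2K\le C/a$, by using (16) on $[a,2a]$ and $u\ge k^2\rho/2$ beyond.

After fixing the sign of $f$, these bounds make $\Phi$ uniformly close to $(1,s_0)$ for large $a$. Near that point $|U'|\le C\sqrt{UK}$, so

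$$\sup\rho^2U\le\int_a^\infty|(\rho^2U)'|\le C/a .$$

Therefore, as $a\to\infty$, the quantities $\rho^2U$, $P-\eta^2$, $J$ and $\int\rho K$ are uniformly $o(1)$. For $J$ this uses (13).

Let $\Phi_1,\Phi_2$ be two black holes with the same $a$, and put $\zeta=\Phi_2-\Phi_1$. On the segment joining them, $U\le C(U_1+U_2)$ and $K\le C(K_1+K_2)$. So the same smallness holds along the segment, and $u=(k+o(1))(\rho-a)$. Define

$$\|\zeta\|^2=\int_a^\infty\big[\rho(\rho-a)|\zeta'|^2+\rho^2|\zeta|^2\big].$$

The Hessian of $U$ is positive definite near $(1,s_0)$, so

$$\delta^2P\ge c\rho^2|\zeta|^2,\qquad\delta^2K\ge c|\zeta'|^2-CK|\zeta|^2,$$

$$|\delta P|\le o(1)\rho|\zeta|,\qquad|\delta K|\le C\sqrt K\big(|\zeta'|+\sqrt K|\zeta|\big).$$

By (9) and the Cauchy–Schwarz inequality, $|\delta u|\le o(1)\sqrt{\rho-a}\,\|\zeta\|$. The last term of (10) is then bounded by $o(1)(\int\rho K)^{1/2}\|\zeta\|^2$. Hence $\delta^2F_0\ge c\|\zeta\|^2$ on the whole segment when $a$ is large.

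At both ends of the segment, $\delta F_0$ reduces to the boundary term $\sigma\rho u\,\mathcal G(\Phi',\zeta)$. This vanishes at $a$ and is integrable at infinity, so $\delta F_0=0$ at both ends. Therefore $\zeta=0$, which completes the proof of Theorem 1. ∎

### E. Far field and causal structure

For any black hole, $\rho^2U$ and its derivative are integrable, so $\rho^2U\to0$. Then $P\to\eta^2$, and $w\to k$ gives $\rho^2K\to0$. Choose the sign so that $f\to1$. For $y=1-f$, Eq. (5) takes the form

$$\frac u\rho\,y''+O(\rho^{-1})\,y'-(c_1+o(1))\,y=-(c_2+o(1))\,\rho^{-n},\tag{18}$$

with $(c_1,c_2,n)=(2\lambda\eta^2,2\psi_0,2)$.

For each $\gamma>0$, the functions $(c_2/c_1\pm\gamma)\rho^{-n}\pm C\rho^{-n-1}$ are super- and subsolutions of (18) beyond a radius independent of $C\ge0$. Since $y\to0$, the maximum principle gives $\rho^ny\to c_2/c_1$. The equation then gives $y''=O(y'/\rho)+o(\rho^{-n})$, and interpolation on unit intervals yields $y'=o(\rho^{-n})$.

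With this information, Eq. (6) also has the form (18), for $y=s-s_0$ and $(c_1,c_2,n)=(2\beta\psi_0,2\psi_0/\lambda,4)$. Substitution into (4) gives

$$\sigma=1+o(\rho^{-2}),\qquad u=k\rho-2m-\frac{\psi_0}{\lambda\rho}+o(\rho^{-1}).$$

We now return to the areal radius $r$ and rescale time so that $g_{tt}g_{rr}\to-1$. Then $g^{rr}$ and $-g_{tt}$ both have the expansion

$$A(r)=\frac{1-\eta^2}{1-\ell}-\frac{2M}r-\frac1{(1-\ell)\lambda r^2}+o(r^{-2}),\qquad M=\frac m{(1-\ell)^{3/2}},\tag{19}$$

and the fields behave as

$$1-f\sim\frac1{\lambda\eta^2r^2},\qquad X\sim\frac{\xi_2}{(1-\ell)\alpha\lambda r^4}.\tag{20}$$

Thus Eq. (1) gives the first two terms of the true solution. The KR norm is massive, but it approaches its VEV only as a power of $r$. As a check, varying $E$ directly in (2) gives $2\alpha X=\xi_2h^{AB}R_{AB}$. The terms displayed in (19) and (20) satisfy this at order $r^{-4}$.

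In ingoing coordinates, the metric, $B$ and $\varphi^i$ are smooth up to $\rho=a$, which is a nondegenerate Killing horizon. The bound $u\ge k^2(\rho-a)$ excludes any further horizon outside it. The outer horizon and the extremal limit reported in Ref. [11] for $\ell>0$ do not occur.

## III. Thermodynamics of the black hole

We return to the normalization $\sigma(\infty)=1$. The coefficient of $R_h$ in (3) determines the Wald entropy [17]. The entropy, temperature and energy are

$$S=8\pi^2a^2,\qquad T_{\rm H}=\frac{w(a)}{4\pi a},\qquad\mathcal E=8\pi m .$$

For $\eta=0$ these agree with Ref. [5].

Write $m(a)=\frac12\min_{\mathcal C_a}F_0$. Steps 1–4 did not use (11), so $m(a)$ is defined for all $a>0$. It is the mass of a KR black hole whenever Theorem 1 applies. It is also a sharp lower bound for the mass of momentarily static data in $\mathcal C_a$ with a horizon at $a$.

**Theorem 3.** *For $0<\eta<1$, every black hole satisfies*

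$$\frac{1-\eta^2}{4\pi a}<T_{\rm H}<\frac1{4\pi a},\qquad\mathcal E=2T_{\rm H}S-4\pi\int_a^\infty\sigma\rho^2U\,d\rho .\tag{21}$$

*For the minimizing black holes, the following also hold.*

1. *The mass $m(a)$ is strictly increasing and strictly concave, and $d\mathcal E=T_{\rm H}\,dS$ except at countably many $a$ at most.*
2. *The product $aT_{\rm H}$ is strictly decreasing. Wherever the specific heat $C_{\rm H}=T_{\rm H}\,dS/dT_{\rm H}$ exists, $-2S<C_{\rm H}<0$.*
3. *The mass is negative for small $a$ and changes sign exactly once.*
4. *There is no growing $\mathrm O(3)$-invariant mode of finite energy.*

*Proof.* The Smarr relation is Eq. (17). By (5), $U$ cannot vanish identically, so $w(a)>k$. Also $P(a)>0$, so $w(a)<1$. This proves (21).

(1) Let $\Phi$ be a minimizer for the horizon $a$, extended to smaller $\rho$. Let $\Gamma(x)$ be the value of $F_0$ for the same field with the horizon placed at $x$. Then $2m(x)\le\Gamma(x)$, with equality at $x=a$, and (8) gives $\Gamma'=\sigma(1-P)$.

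Extending $\Phi$ by a constant gives $\Gamma'>0$ for $x<a$, so $m$ is strictly increasing. Since $\Gamma'\le1$ for $x>a$, the function $m$ is also Lipschitz.

Now extend $\Phi$ smoothly instead. At the horizon the scalar equations read $a(1-P)\,\mathcal G\Phi'=\partial_\Phi P$. Hence $P'=a(1-P)K+aU$ there, and

$$\Gamma'(a)=w(a),\qquad\Gamma''(a)=-a\sigma\big[\tfrac12(1-P)K+U\big]_{\rho=a}<0 .\tag{22}$$

So at every point, $2m$ is touched from above by a function with negative second derivative. The difference between $m$ and an affine function therefore has no interior local minimum. Since $m$ is continuous, it is strictly concave.

It follows that $w(a)$ is a supergradient of $2m$. Thus $2m'(a)=w(a)$ outside a countable set, and this is the first law.

(2) Strict concavity makes $w(a)=4\pi aT_{\rm H}$ strictly decreasing. Where it is differentiable, $dw(a)/da\le\Gamma''(a)<0$. Therefore $d\ln T_{\rm H}/d\ln a<-1$, and $C_{\rm H}=2S/(d\ln T_{\rm H}/d\ln a)$ lies in $(-2S,0)$.

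(3) The constant configuration gives $2m-ka\le0$. This difference is strictly increasing, because $w(a)>k$. It therefore stays below a negative constant as $a\to0$, so $m<0$ for small $a$. By (7), $2m\ge ka-C/a$, which is positive for large $a$. Monotonicity gives exactly one zero.

(4) For time-dependent fields, the Lagrangian $\sigma(1-u'-P-J)$ gains the term $\rho^3\mathcal G(\dot\Phi,\dot\Phi)/(2\sigma u)$. The off-diagonal equation becomes $\dot u=-\rho u\,\mathcal G(\Phi',\dot\Phi)$.

For a mode $\delta\Phi=e^{\nu t}\zeta$ with $\nu\ne0$, this gives $\delta u=-\rho u\,\mathcal G(\Phi',\zeta)$. The same expression follows from (9) for compactly supported $\zeta$. The new term is quadratic in the perturbation, so it does not alter the linearization of (4). The linearized scalar equations thus state that $-\nu^2\rho^3\mathcal G\zeta/(\sigma u)$ is the Hessian of $F_0$ applied to $\zeta$.

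Finite energy means $\int(\rho u|\zeta'|^2+\rho^3|\zeta|^2/u)<\infty$. In the tortoise coordinate this is a weighted $H^1$ norm on the line, in which compactly supported fields are dense. The form (10), with the above $\delta u$, is continuous in this norm because $\rho\Phi'$ is bounded. It is nonnegative by minimality. Pairing the equation with $\bar\zeta$ gives

$$\nu^2\int_a^\infty\frac{\rho^3}{\sigma u}\,\mathcal G(\bar\zeta,\zeta)=-\delta^2F_0(\bar\zeta,\zeta)\le0 .$$

Hence $\nu$ is purely imaginary. ∎

The branch of positive specific heat reported in Ref. [11] is therefore absent from this family. The free energy is also not negative throughout: by (16) and $2m\ge ka-C/a$, we have $\mathcal E-T_{\rm H}S\sim2\pi ka>0$ for large $a$.

The case $\ell=\eta^2$ is of special interest. The constant term in (19) is then one, and the metric is asymptotically flat. Condition (11a) becomes

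$$\alpha b^4\big(1-\tfrac34\eta^2\big)\ge\lambda\eta^6 .$$

When it holds, Theorems 1 and 3 give asymptotically flat black holes of every entropy, and the small ones have negative ADM mass. In GR, the negative masses found numerically in Ref. [9] are defined relative to a conical background.

## IV. Solar system tests

The derivation of (19) uses only the behavior of the solution at large radius. As in Refs. [4,11,12], we model the solar exterior by this far field, and we assume that the orbits lie well outside the monopole core. The coefficient of $r^{-2}$ is of the order of the Planck area divided by $\lambda$, and we neglect it. With time normalized at infinity, the line element is

$$-\Big(1-\frac{2\mathcal M}r\Big)dt^2+\frac{(1+\Delta)\,dr^2}{1-2\mathcal M/r}+r^2d\Omega^2,\qquad1+\Delta=\frac{1-\ell}{1-\eta^2},$$

where $\mathcal M=(1+\Delta)M$. On the equatorial plane this is a constant multiple of the Schwarzschild metric, with $t$ and $\phi$ stretched by $\sqrt{1+\Delta}$. The classical tests follow from this observation.

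### A. Perihelion precession

For semi-latus rectum $p$, the advance per orbit is

$$2\pi\sqrt{1+\Delta}\,\Big(1+\frac{3\mathcal M}p\Big)-2\pi\simeq\frac{6\pi\mathcal M}p+\pi(\eta^2-\ell),$$

in agreement with Refs. [4,12]. Mercury completes about 415 orbits per century. The residual $-0.002\pm0.003$ arcsec per century quoted in Ref. [12] then gives

$$\eta^2-\ell=(-0.7\pm1.1)\times10^{-11}.$$

### B. Gravitational redshift, deflection of light and time delay

The redshift does not depend on $\Delta$. For closest approach $r_0$, the deflection angle is $4\mathcal M/r_0+\pi\Delta/2$ to first order. The light travel time at given radii is $\sqrt{1+\Delta}$ times its Schwarzschild value.

This degeneracy between $\ell$ and $\eta^2$ is already visible in Eq. (1). Equation (19) shows that neither the core nor the massive KR mode lifts it at orders $r^0$ and $r^{-1}$. These tests therefore cannot give separate bounds on $\ell$ and $\eta$, such as those of Ref. [11], unless one of the two is assumed to be negligible.

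## V. Conclusions

We have constructed black holes that solve the Einstein, KR and monopole equations simultaneously. They exist for every entropy throughout the sharp range $0<8\pi G\eta^2<1$, with no further condition for $\ell<0$ and under (11) for $0<\ell<1$. The monopole core always displaces the KR field from its VEV. The solutions minimize the mass, obey the temperature bounds (21), have negative specific heat, and are unique for large horizons.

Three limitations remain:

- We have not proved uniqueness for small horizons.
- For $\ell>0$ outside (11), the reduced problem still has a minimizer, but we have not shown that it yields a real two-form.
- Our stability result covers only $\mathrm O(3)$-invariant perturbations. Yu et al. [13] found an odd-parity ghost on the $\eta=0$ background for $\ell<1/2$, $\ell\neq0$, and nothing here shows that the monopole removes it.
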